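\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ps}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof of the sharp estimate on the first eigenvalue of the $p$-Laplacian with negative Ricci lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the sharp lower bound of Naber and Valtorta for the first nonzero eigenvalue of the $p$-Laplacian in terms of dimension, diameter and a nonpositive Ricci lower bound. It covers all $1<p<\infty$, on closed manifolds and on manifolds with convex $C^2$ boundary. The proof is a second derivative test for the product $-u(x)u(y)$ of two values of an eigenfunction, divided by a function of the distance between $x$ and $y$.
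\end{abstract}

\tableofcontents

\section{Introduction}
Fix $1<p<\infty$ and a compact connected Riemannian manifold $M$ of dimension $n$. The $p$-Laplacian of $M$ is the operator $\Delta_p u=\operatorname{div}(\abs{\nabla u}^{p-2}\nabla u)$. We write $\lambda_{1,p}$ for the least $\lambda>0$ for which
\begin{gather}\label{eq_plap}
\begin{cases}
\Delta_p u=-\lambda\abs{u}^{p-2}u&\text{in }M,\\
\ps{\nabla u}{\hat n}=0&\text{on }\partial M
\end{cases}
\end{gather}
has a nonzero weak solution $u\in W^{1,p}(M)$. Here $\hat n$ is the outward unit normal, and $\partial M$ may be empty. The best lower bound for $\lambda_{1,p}$ in terms of the diameter, under the assumption $\Ric\geq(n-1)k$, was found by Valtorta \cite{Val} for $k=0$ and by Naber and Valtorta \cite{NV} for $k<0$. The purpose of this note is to give a simpler proof.

For $p=2$ the estimate is due to Kr\"oger \cite{Kro}; see also Chen and Wang \cite{CW} and Bakry and Qian \cite{BQ}. The proof in \cite{NV} extends the method of \cite{Kro,BQ}. A $p$-Bochner formula gives a gradient comparison with three families of one dimensional models. An analysis of these families, together with a volume comparison, produces a model with the same range as $u$. A final step finds the model of least diameter. Another approach, taken by Cavalletti and Mondino \cite{CM} and by Calderon \cite{Cal}, uses the needle decomposition of $L^1$ optimal transport (see \cite{Kla}) to reduce the estimate to an extremal problem for weighted intervals.

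The simplest earlier proofs we know estimate the modulus of continuity, that is, the difference $u(y)-u(x)$. This method is due to Andrews and Clutterbuck \cite{AC} for $p=2$, and has elliptic versions in \cite{Ni,ZW}. It was extended to $1<p\leq2$ by Andrews \cite[Section 8]{And} and by Li and Wang \cite[Section 2]{LW1}. It relies on the inequality
\begin{gather*}
\abs b^{p-2}b-\abs a^{p-2}a\leq2\Big(\frac{b-a}2\Big)^{p-1}\qquad(a<b),
\end{gather*}
which is false for $p>2$. In that range \cite{LW1,LW2} return to gradient comparison and the matching of ranges.

We replace the difference by a product. If $w$ is a positive increasing solution of the model equation, we maximize
\begin{gather}\label{eq_idea}
\frac{-u(x)\,u(y)}{w\big(\tfrac12\dist(x,y)\big)^2}\,.
\end{gather}
At a maximum, the gradients of $\log\abs u$ at $x$ and at $y$ have the same nonzero length. The equation satisfied by $\log\abs u$ involves only its derivatives, so the values $u(x)$ and $u(y)$ never have to be compared with each other or with $w$. The second derivative test then gives the inequality between the two eigenvalues directly, for every $p$. No Bochner formula, gradient estimate, Pr\"ufer transformation or volume comparison is needed, and only one model appears.

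The use of \eqref{eq_idea} is the only ingredient that we believe to be new. The variations of the geodesic from $x$ to $y$ are those of \cite{AC,And,LW1}, and are related to the coupling used in \cite{CW}. Taking the logarithm of a positive Dirichlet eigenfunction before applying a maximum principle in several points is classical; see \cite{Sak} for the $p$-Laplacian. The elementary facts in Section \ref{sec_model} are adapted from \cite[Section 2]{LW1}, and the examples that show sharpness are those of \cite{NV}. All of these steps are proved below.

The bound is expressed through the following one dimensional problem.

\begin{definition}\label{def_bar}
For $k\leq0$ put $\kappa=\sqrt{-k}$ and $\mu(t)=\cosh^{n-1}(\kappa t)$. Given $d>0$, we call $\bar\lambda(n,k,d)$ the least $\Lambda>0$ for which
\begin{gather}\label{eq_model}
\frac d{dt}\big(\mu\abs{\dot w}^{p-2}\dot w\big)+\Lambda\,\mu\abs w^{p-2}w=0
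\end{gather}
has a nonzero solution on $[-d/2,d/2]$ with $\dot w(\pm d/2)=0$.
\end{definition}

Since $\dot\mu/\mu=(n-1)\kappa\tanh(\kappa t)$, this is the constant defined in \cite{NV}.

\begin{theorem}[\textsc{Naber--Valtorta}]\label{th_main}
Let $1<p<\infty$ and $k\leq0$. Suppose that $M^n$ is complete, has diameter $d<\infty$ and satisfies $\Ric\geq(n-1)k$, and that $\partial M$ is either empty or $C^2$ and convex. Then
\begin{gather*}
\lambda_{1,p}\geq\bar\lambda(n,k,d)\,,
\end{gather*}
and the right hand side cannot be replaced by a larger constant.
\end{theorem}

\section{Notation}\label{sec_not}
From now on $M$ is as in Theorem \ref{th_main}; in particular it is compact. If it has a boundary, we regard it as a $C^2$ domain in a smooth Riemannian manifold, on which nothing is assumed outside $M$. Convexity means that the second fundamental form of $\partial M$ is nonnegative, and $\dist$ is the intrinsic distance of $M$. We write $H_f$ for the Hessian of $f$, and $s^{(p-1)}=\abs s^{p-2}s$.

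We fix a nonzero solution $u$ of \eqref{eq_plap} with $\lambda=\lambda_{1,p}$. Testing the equation with a constant gives $\int_Mu^{(p-1)}=0$, so both $u_+=\max\{u,0\}$ and $u_-=\max\{-u,0\}$ are nontrivial. On $\{u\neq0\}$ we set
\begin{gather*}
f=\log\abs u\,.
\end{gather*}

We use the standard regularity theory for \eqref{eq_plap}. A weak solution is bounded, by Moser iteration, and is $C^1$ up to the boundary \cite{Tol,Lie}, so the Neumann condition holds pointwise. By Schauder theory it is smooth near each interior point at which $u\neq0$ and $\nabla u\neq0$. Second derivatives of $u$ will be taken only at such points.

\section{The logarithmic equation and the variation formulas}
Consider an interior point at which $u\neq0$ and $\nabla u\neq0$. Choose there an orthonormal basis $e_1,\dots,e_n$ with $e_n=\pm\nabla f/\abs{\nabla f}$, and put
\begin{gather}\label{eq_N}
Nf=\sum_{i<n}H_f(e_i,e_i)+(p-1)H_f(e_n,e_n)=\abs{\nabla f}^{2-p}\Delta_pf\,.
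\end{gather}
We divide \eqref{eq_plap} by $u\abs{\nabla u}^{p-2}$ and use $H_u/u=H_f+df\otimes df$. Whatever the sign of $u$, the result is
\begin{gather}\label{eq_f}
Nf=-(p-1)\abs{\nabla f}^2-\lambda\abs{\nabla f}^{2-p}\,.
\end{gather}

We also recall the first and second variation of length. Let $\gamma:[-r,r]\to M\setminus\partial M$ be a unit speed geodesic and $V$ a smooth vector field along it. The length $L(s)$ of the curve $\gamma_s(t)=\exp_{\gamma(t)}(sV(t))$ satisfies
\begin{gather}\label{eq_var}
L'(0)=\ps V{\dot\gamma}\Big|_{-r}^r\,,\qquad
L''(0)=I(V):=\int_{-r}^r\Big(|\dot V^\perp|^2-\ps{R(V,\dot\gamma)\dot\gamma}V\Big)\,dt\,,
\end{gather}
where $\perp$ denotes the component normal to $\dot\gamma$. The second formula has no boundary terms because the curves $s\mapsto\gamma_s(\pm r)$ are geodesics.

\section{One Dimensional Model}\label{sec_model}
The comparison function comes from minimizing a Rayleigh quotient on an interval.

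\begin{definition}
For real numbers $a<b$, let
\begin{gather*}
\sigma(a,b)=\inf\left\{\frac{\int_a^b\abs{\dot v}^p\mu\,dt}{\int_a^b\abs v^p\mu\,dt}\ :\ v\in W^{1,p}(a,b),\ v(a)=0,\ v\not\equiv0\right\}.
\end{gather*}
\end{definition}

\begin{proposition}\label{prop_model}
The function $\sigma$ is positive and continuous. Moreover:
\begin{enumerate}
\item[(i)] equation \eqref{eq_model} with $\Lambda=\sigma(a,b)$ has a smooth solution on $(a,b)$ with $w>0$ and $\dot w>0$;
\item[(ii)] $\sigma(0,d/2)=\bar\lambda(n,k,d)$ for every $d>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
After the substitution $t=a+(b-a)s$, the quotient is $(b-a)^{-p}$ times a quotient on $[0,1]$ whose weight is positive and depends continuously on $(a,b)$ in the uniform norm. Hence $\sigma$ is continuous.

Since $W^{1,p}(a,b)$ embeds compactly in $C[a,b]$, there is a minimizer $w$, and so $\sigma(a,b)>0$. Replacing $w$ by $\abs w$, we may assume $w\geq0$. The integrated Euler--Lagrange equation is
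\begin{gather*}
\mu(t)\,\dot w(t)^{(p-1)}=\sigma(a,b)\int_t^bw^{p-1}\mu\,ds\,.
\end{gather*}
Thus $w$ is $C^1$ and nondecreasing, and $\dot w(b)=0$. It follows that $w(b)>0$, hence that $\dot w>0$ on $[a,b)$, and hence that $w>0$ on $(a,b]$. The same identity now shows inductively that $w$ is smooth on $(a,b)$. This proves (i).

For $(a,b)=(0,d/2)$, the odd extension of $w$ is a Neumann eigenfunction on $[-d/2,d/2]$ with eigenvalue $\sigma(0,d/2)$. Conversely, let $v$ be a Neumann eigenfunction with eigenvalue $\Lambda>0$. Then $\int v^{(p-1)}\mu=0$, so $v$ has a zero $t_0$ between two points at which it has opposite signs. By reflection we may assume $t_0\geq0$. Testing \eqref{eq_model} with $v\mathbf 1_{[t_0,d/2]}$ shows that this function has Rayleigh quotient $\Lambda$. Hence $\sigma(0,d/2)\leq\Lambda$, which proves (ii).
\end{proof}

For $w$ as in (i), the function $\psi=\log w$ has $\dot\psi>0$. Dividing \eqref{eq_model} by $\mu w\dot w^{p-2}$ gives the counterpart of \eqref{eq_f}:
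\begin{gather}\label{eq_psi}
(p-1)\ddot\psi+\frac{\dot\mu}\mu\,\dot\psi=-(p-1)\dot\psi^2-\Lambda\,\dot\psi^{2-p}\,.
\end{gather}

\section{Two-Point Comparison}\label{sec_comp}
The following theorem is the main step of the proof.

\begin{theorem}[\textsc{Two-point comparison}]\label{th_comp}
If \eqref{eq_psi} has a smooth solution with $\dot\psi>0$ on an open interval containing $[0,d/2]$, then $\lambda\geq\Lambda$.
\end{theorem}

\begin{proof}[Proof when $\partial M=\emptyset$]
The continuous function
\begin{gather*}
Z(x,y)=u_-(x)\,u_+(y)\,\exp\Big(-2\psi\big(\tfrac12\dist(x,y)\big)\Big)
\end{gather*}
attains a positive maximum at some $(x,y)\in M\times M$. There $u(x)<0<u(y)$, so $x\neq y$. Let $\gamma:[-r,r]\to M$ be a unit speed minimizing geodesic from $x$ to $y$, so that $0<r\leq d/2$. Below, $\mu$, $\psi$ and their derivatives are evaluated at $r$.

Let $V$ be a smooth vector field along $\gamma$, and let $\gamma_s$ and $L(s)$ be as in \eqref{eq_var}. The endpoints of $\gamma_s$ are at distance at most $L(s)$, with equality at $s=0$, and $\psi$ is increasing. Therefore
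\begin{gather}\label{eq_max}
s\longmapsto f(\gamma_s(-r))+f(\gamma_s(r))-2\psi\big(L(s)/2\big)
\end{gather}
has a local maximum at $s=0$. This holds even if $y$ is in the cut locus of $x$. The first derivative vanishes for every $V$, which means that
\begin{gather}\label{eq_first}
\nabla f(x)=-\dot\psi\,\dot\gamma(-r)\,,\qquad\nabla f(y)=\dot\psi\,\dot\gamma(r)\,.
\end{gather}
These vectors are nonzero, so $f$ is smooth near $x$ and $y$. The second derivative of \eqref{eq_max} then gives
\begin{gather}\label{eq_second}
H_f(V,V)|_x+H_f(V,V)|_y\leq Q(V):=\dot\psi\,I(V)+\frac{\ddot\psi}2\Big(\ps V{\dot\gamma}\Big|_{-r}^r\Big)^2.
\end{gather}

Take a parallel orthonormal frame $E_1,\dots,E_n$ along $\gamma$ with $E_n=\dot\gamma$. Put $j(t)=\cosh(\kappa t)/\cosh(\kappa r)$ and
\begin{gather}\label{eq_fields}
V_i=j\,E_i\quad(i<n)\,,\qquad V_n=\sqrt{p-1}\ \frac tr\,E_n\,.
\end{gather}
Then $Q(V_n)=2(p-1)\ddot\psi$, and $Q(V_i)=\dot\psi\,I(V_i)$ for $i<n$. Since $\Ric\geq-(n-1)\kappa^2$ and $j''=\kappa^2j$,
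\begin{gather}\label{eq_ric}
\sum_{i<n}I(V_i)\leq(n-1)\int_{-r}^r\big(j'^2+\kappa^2j^2\big)\,dt=(n-1)\,jj'\Big|_{-r}^r=2\,\frac{\dot\mu}\mu\,.
\end{gather}
Hence, by \eqref{eq_psi},
\begin{gather}\label{eq_Q}
\sum_{i=1}^nQ(V_i)\leq-2(p-1)\dot\psi^2-2\Lambda\,\dot\psi^{2-p}\,.
\end{gather}
On the other hand, by \eqref{eq_first}, \eqref{eq_N} and \eqref{eq_f}, the left hand sides of \eqref{eq_second} for $V_1,\dots,V_n$ add up to
\begin{gather}\label{eq_sum}
Nf(x)+Nf(y)=-2(p-1)\dot\psi^2-2\lambda\,\dot\psi^{2-p}\,.
\end{gather}
Comparing \eqref{eq_sum} with \eqref{eq_Q} gives $\lambda\geq\Lambda$.
\end{proof}

When $\partial M\neq\emptyset$, we move the maximum into the interior with a small penalty, as is usual for Neumann problems (see \cite[Section 7]{CIL}). The distance to a compact $C^2$ boundary is $C^2$ on a collar, so we can fix a $C^2$ function $\rho:M\to[0,1]$ that equals $\dist(\cdot,\partial M)$ near $\partial M$. Convexity enters through the next lemma. It is well known (compare \cite{BCGS,Cap}), and we include a proof that covers $C^2$ boundaries.

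\begin{lemma}\label{lem_convex}
\begin{enumerate}
\item[(i)] Any two points of $M$ are joined by a minimizing geodesic contained in $M$. If both are interior points, this geodesic does not meet $\partial M$.
\item[(ii)] If $y\in\partial M$, $x\neq y$ and $y_s=\exp_y(-s\hat n)$, then $\dist(x,y_s)\leq\dist(x,y)+o(s)$ as $s\downarrow0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Convexity says that $H_\rho\leq0$ on $\partial M$. Along the inward normal geodesics, the Riccati equation $H_\rho'=-H_\rho^2-R(\cdot,\nabla\rho)\nabla\rho$ bounds $H_\rho'$ from above. Thus $H_\rho\leq C\rho$ near $\partial M$ for some $C>0$.

Let $\gamma$ be a unit speed shortest path between two interior points. Shortest paths in a Riemannian manifold with $C^2$ boundary are $C^1$ \cite{AA}. If $\gamma$ met $\partial M$ for the first time at $t_0$, then $h=\rho\circ\gamma\geq0$ would satisfy $h(t_0)=\dot h(t_0)=0$. On $J=[t_0-\eta,t_0)$, with $\eta$ small, we would have $h>0$ and $\ddot h\leq Ch$. Taylor's formula then gives $\sup_Jh\leq C\eta^2\sup_Jh$, which is impossible for small $\eta$. So $\gamma$ stays in the interior and is a geodesic. For arbitrary endpoints, take a limit of such geodesics.

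For (ii), let $e$ be the final velocity of a unit speed minimizing geodesic from $x$ to $y$. It arrives from within $M$, so $\ps e{\hat n}\geq0$. Fix $z\neq y$ on this geodesic, close to $y$. By (i), near $y$ the function $\dist(z,\cdot)$ agrees with the ambient distance from $z$, whose gradient at $y$ is $e$. Hence
\begin{gather*}
\dist(x,y_s)\leq\dist(x,z)+\dist(z,y_s)=\dist(x,y)-s\ps e{\hat n}+o(s)\,.\qedhere
\end{gather*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_comp} when $\partial M\neq\emptyset$]
For $0<\delta<1$, let $(x,y)$ be a maximum point of $Z(x,y)\,e^{\delta\rho(x)+\delta\rho(y)}$. Then $Z(x,y)\geq e^{-2}\max Z$. Since $Z$ vanishes on the diagonal, $r=\frac12\dist(x,y)$ lies in an interval $[r_0,d/2]$ with $r_0>0$ independent of $\delta$. The constants in the terms $O(\delta)$ below are therefore independent of $\delta$.

Suppose that $y\in\partial M$, and replace $y$ by $y_s$. The term $\delta\rho(y)$ increases by $\delta s$. By the Neumann condition and Lemma \ref{lem_convex}(ii), $\log Z$ decreases by at most $o(s)$. This contradicts maximality. So $y$ is an interior point, and likewise $x$. By Lemma \ref{lem_convex}(i), a minimizing geodesic $\gamma$ from $x$ to $y$ lies in the interior.

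We can now differentiate \eqref{eq_max} with $f+\delta\rho$ in place of $f$. The identities \eqref{eq_first} hold up to $O(\delta)$, so for small $\delta$ the function $f$ is again smooth near $x$ and $y$. Inequality \eqref{eq_second} holds up to $O(\delta)\max\abs V^2$.

Choose rotations $P_\pm=\mathrm{Id}+O(\delta)$ of $T_{\gamma(\pm r)}M$ that take $\pm\dot\gamma(\pm r)$ to $\nabla f/\abs{\nabla f}$. To each $V_i$ in \eqref{eq_fields} add a field with affine coefficients in the frame $E_1,\dots,E_n$, so that the sum $\tilde V_i$ has endpoint values $P_\pm V_i(\pm r)$. Since $r\geq r_0$, the fields $V_i$ are uniformly bounded in $C^1$ and $\tilde V_i-V_i=O(\delta)$ in $C^1$. Hence $Q(\tilde V_i)=Q(V_i)+O(\delta)$. Adding the inequalities \eqref{eq_second} for the fields $\tilde V_i$ gives
\begin{gather*}
Nf(x)+Nf(y)\leq\sum_{i=1}^nQ(V_i)+O(\delta)\,.
\end{gather*}
Estimate \eqref{eq_Q} is unchanged, and by \eqref{eq_f} identity \eqref{eq_sum} holds up to $O(\delta)$. Since $\dot\psi$ lies between two positive constants on $[0,d/2]$, we obtain $\lambda\geq\Lambda-O(\delta)$. Now let $\delta\to0$.
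\end{proof}

\section{Sharp estimate}
It remains to apply the comparison on an interval slightly larger than $[0,d/2]$, and to check that the constant is optimal.

\begin{proof}[Proof of Theorem \ref{th_main}]
For $\epsilon>0$, let $w$ be the function given by Proposition \ref{prop_model}(i) on $(-\epsilon,d/2+\epsilon)$. Theorem \ref{th_comp} applies to $\psi=\log w$ and gives $\lambda_{1,p}\geq\sigma(-\epsilon,d/2+\epsilon)$. Letting $\epsilon\to0$, we obtain
\begin{gather*}
\lambda_{1,p}\geq\sigma(0,d/2)=\bar\lambda(n,k,d)\,.
\end{gather*}

We turn to sharpness. For $n=1$ an interval gives equality. For $n\geq2$, take $0<b<d/2$ and $\eta>0$, and give $[-b,b]\times S^{n-1}$ the metric $dt^2+\tau(t)^2g_{S^{n-1}}$ with $\tau(t)=\eta\cosh(\kappa t)$. The eigenvalues of its Ricci tensor are
\begin{gather*}
-(n-1)\frac{\ddot\tau}\tau=(n-1)k\qquad\text{and}\qquad-\frac{\ddot\tau}\tau+(n-2)\frac{1-\dot\tau^2}{\tau^2}\geq(n-1)k\,,
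\end{gather*}
where we used $\abs{\dot\tau}\leq\kappa\tau$. The principal curvatures of the boundary equal $\kappa\tanh(\kappa b)\geq0$. The diameter is at most $2b+\pi\eta\cosh(\kappa b)$, which is less than $d$ for small $\eta$. For functions of $t$ alone, \eqref{eq_plap} is the Neumann problem for \eqref{eq_model} on $[-b,b]$. By Proposition \ref{prop_model}(ii), this manifold therefore has $\lambda_{1,p}\leq\sigma(0,b)$.

Now dilate the metric until the diameter equals $d$. This preserves convexity and, since $k\leq0$, the Ricci bound, and it decreases $\lambda_{1,p}$. As $b\uparrow d/2$ we have $\sigma(0,b)\to\bar\lambda(n,k,d)$, so no larger constant is possible.
\end{proof}

\begin{remark}
The curvature bound was used only in \eqref{eq_ric}, so the proof of the inequality applies to other models. Let $c_k$ solve $c''+kc=0$ with $c(0)=1$ and $c'(0)=0$. For $k>0$ and $d<\pi/\sqrt k$, take $\mu=c_k^{n-1}$ and $j=c_k/c_k(r)$.

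Next, let $M$ be K\"ahler of complex dimension $m$, with holomorphic sectional curvature at least $4k_1$ and orthogonal Ricci curvature at least $2(m-1)k_2$. Assume that $c_{4k_1}$ and $c_{k_2}$ are positive on $[0,d/2]$. Choose $E_1=J\dot\gamma$, where $J$ is the complex structure, and use $j=c_{4k_1}/c_{4k_1}(r)$ for $V_1$ and $j=c_{k_2}/c_{k_2}(r)$ for $V_2,\dots,V_{2m-1}$. The integration by parts in \eqref{eq_ric} gives the same bound $2\dot\mu/\mu$, now with $\mu=c_{4k_1}c_{k_2}^{2m-2}$. So $\lambda_{1,p}$ is at least the first positive Neumann eigenvalue of \eqref{eq_model} for this weight. Wang and Zhang \cite[Theorem 1.2]{WZ} proved this for $1<p\leq2$ and asked whether it holds for $p>2$.
\end{remark}

\end{document}
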